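\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\one}{\mathbf{1}}

\title{Nearly balanced partitions of complete designs\\ and maximum cuts of Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large set is a partition of all $k$-subsets of an $n$-set into designs with equal parameters. For $k\le n/2$, a large set of $q$ designs of strength $k-1$ exists exactly when the maximum $q$-cut of the Johnson graph $J(n,k)$ meets the eigenvalue bound. Very little is known about such partitions when $k$ is proportional to $n$. In that range the standard colourings miss the design condition by as much as a random colouring does, up to a constant factor. This paper constructs colourings whose error is of smaller order. It follows that the surplus of the maximum $q$-cut of $J(n,k)$ over a random cut is asymptotic to the eigenvalue bound, for all $k\le n/2$ and all $q=o(n)$. For $q=2$ the relative error is $O(n^{-1/3})$, whereas hyperplane rounding gives only about $2/\pi$ of the bound. The existence of exact partitions, predicted for $q=2$ by Hartman's halving conjecture, is not proved here.
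\end{abstract}

\section{Introduction}

Let $1\le k<n$ be integers. A family of $k$-subsets of $[n]=\{1,\ldots,n\}$ is a $t$-$(n,k,\lambda)$ \emph{design} if each $t$-subset lies in exactly $\lambda$ of its members. A \emph{large set} $\mathrm{LS}[q](t,k,n)$ is a partition of the family $\binom{[n]}{k}$ of all $k$-subsets into $q$ such designs. This paper concerns the highest nontrivial strength, $t=k-1$. We write
$$
r=n-k+1
$$
for the number of $k$-subsets containing a given $(k-1)$-subset.

Let $F$ be a colouring of $\binom{[n]}{k}$ with $q\ge2$ colours. For a $(k-1)$-subset $Y$ and a colour $c$, let $N_c(Y)$ be the number of points $p\notin Y$ for which $Y+p:=Y\cup\{p\}$ has colour $c$. The \emph{imbalance} of $F$ at $Y$ is
$$
V_F(Y)=\sum_c\left(N_c(Y)-\frac rq\right)^2 .
$$
Let $D(F)$ be the average of $V_F(Y)$ over all $Y$, and let $D_q(n,k)$ be the minimum of $D(F)$ over all $F$. Thus $D_q(n,k)=0$ if and only if an $\mathrm{LS}[q](k-1,k,n)$ exists. For a uniformly random colouring the expected value of $D(F)$ is $(1-1/q)r$.

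The \emph{Johnson graph} $J(n,k)$ has vertex set $\binom{[n]}{k}$, two sets being adjacent if they share $k-1$ points. It has $e=\frac12k(n-k)\binom nk$ edges. Since $J(n,k)\cong J(n,n-k)$, we may assume that $k\le n/2$. The \emph{maximum $q$-cut} $\mc_q$ of a graph is the largest number of edges that join different colours in a $q$-colouring of its vertices. A random colouring cuts $(1-1/q)e$ edges on average, and the excess of $\mc_q$ over this number is the \emph{surplus}. The eigenvalue bound of Mohar and Poljak \cite{MP}, extended to $q>2$ by van Dam and Sotirov \cite{vDS}, takes the following form for $J(n,k)$.

\begin{theorem}[Eigenvalue bound]\label{thm-eig}
Let $k\le n/2$, and define $\theta_q(n,k)$ by
$$
\mc_q(J(n,k))=\left(1-\frac1q\right)\left(e+\theta_q(n,k)\,\frac k2\binom nk\right).
$$
Then $\theta_q(n,k)\le1$.
\end{theorem}

Equality holds precisely when an $\mathrm{LS}[q](k-1,k,n)$ exists (see Lemma \ref{lem-identity}). Hartman \cite{Hartman} conjectured in 1987 that an $\mathrm{LS}[2](t,k,n)$ exists whenever $\binom{n-i}{k-i}$ is even for $0\le i\le t$. Ajoodani-Namini \cite{AN} proved this for $t=2$, and Keevash \cite{Keevash} proved the existence of large sets for fixed $k$ and large $n$. The conjecture also predicts that $\theta_2(2k,k)=1$ for every $k=2^s-1$. The case $s=3$ is the $6$-$(14,7,4)$ design of Kreher and Radziszowski \cite{KR}. We know of no example with $s\ge4$.

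One may ask for the asymptotic version: does $\theta_q(n,k)$ tend to $1$? This is easy when $k=o(n)$. When $k$ is proportional to $n$, the earlier bounds known to us stay away from $1$. For $q=2$ they give $\max\{2/\pi,\,1-k/n\}-o(1)$, as we recall in Section \ref{sec-known}. This paper answers the asymptotic question for all $k$ and all $q=o(n)$. It does not settle the exact conjecture.

\section{Cuts of Johnson graphs and known colourings}\label{sec-known}

The following standard count translates between cuts and imbalances. It also proves Theorem \ref{thm-eig}.

\begin{lemma}\label{lem-identity}
We have
$$
\theta_q(n,k)=1-\frac{D_q(n,k)}{(1-1/q)\,r}.
$$
\end{lemma}

\begin{proof}
The ends of an edge contain exactly one common $(k-1)$-set $Y$. Hence $e=\sum_Y\binom r2$, and the number of edges cut by $F$ is
$$
\frac12\sum_Y\Big(r^2-\sum_cN_c(Y)^2\Big)
=\Big(1-\frac1q\Big)e+\frac12\sum_Y\Big(\Big(1-\frac1q\Big)r-V_F(Y)\Big).
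$$
There are $\frac kr\binom nk$ sets $Y$, and the formula follows.
\end{proof}

We now describe the two classical lower bounds.

\begin{example}
Let $q$ divide $n$, and colour a set by the sum of its elements modulo $q$, in the manner of Graham and Sloane \cite{GS}. Up to a permutation of the colours, the numbers $N_c(Y)$ count the points outside $Y$ in each residue class. The hypergeometric variance gives $D(F)=(1-1/q)\,r(k-1)/(n-1)$. Therefore $\theta_q(n,k)\ge(n-k)/(n-1)$, which is about $1/2$ for $n=2k$.
\end{example}

\begin{example}
For $k\le n/2$ the least eigenvalue of $J(n,k)$ is $-k$. Projecting the vertices onto its eigenspace and normalising gives unit vectors with inner product $-1/(n-k)$ along each edge. A random hyperplane, as used by Goemans and Williamson \cite{GW}, cuts an edge with probability $\frac12+\frac1\pi\arcsin\frac1{n-k}$. Therefore $\theta_2(n,k)\ge2/\pi$.
\end{example}

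\section{Colourings of the Boolean lattice}\label{sec-cube}

It is easier to colour all subsets of a finite set $\Omega$ at once, because the points of a uniformly random subset are independent. Let $F$ be a $q$-colouring of $2^\Omega$. For $Y\subseteq\Omega$, define $N_c(Y)$ as before and put
$$
z(Y)=|\Omega\setminus Y|,\qquad
V_F(Y)=\sum_c\Big(N_c(Y)-\frac{z(Y)}q\Big)^2,\qquad
\cE(F)=\E\,V_F(Y),
$$
where $Y$ is uniform on $2^\Omega$. We call $\cE(F)$ the \emph{energy} of $F$.

For a real function $\varphi$ on $2^\Omega$, write $U\varphi(Y)=\sum_{p\notin Y}\varphi(Y+p)$. If the colours form an elementary abelian $2$-group $G$, then Parseval's identity gives
\begin{equation}\label{eqn-parseval}
V_F(Y)=\frac1{|G|}\sum_{\chi\ne1}\big(U(\chi\circ F)(Y)\big)^2,
\end{equation}
where $\chi$ runs over the nontrivial characters of $G$.

The next lemma takes us from the lattice back to a single level.

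\begin{lemma}\label{lem-slice}
Let $F$ be a $q$-colouring of $2^\Omega$, where $|\Omega|=M=2r+2h$ for a real number $h\ge\sqrt{M/2}$. If $1\le k\le r+1$ and $n=r+k-1$, then
$$
D_q(n,k)\le2\,\cE(F)+2h .
$$
\end{lemma}

\begin{proof}
For uniform $Y$, the number $z=z(Y)$ has mean $r+h$ and variance $M/4$. By Chebyshev's inequality, $r\le z\le r+2h$ with probability at least $1/2$. From now on condition on this event. Then $\E\,V_F(Y)\le2\cE(F)$ and $|Y|\ge r\ge k-1$.

Choose uniformly a set $I\subseteq Y$ of size $|Y|-k+1$ and a set $W\subseteq\Omega\setminus Y$ of size $z-r$. The set $\Omega'=\Omega\setminus(I\cup W)$ has $n$ points. Colour its $k$-subsets by $F'(X)=F(X\cup I)$. Given $(I,W)$, the set $Y'=Y\setminus I$ is a uniform $(k-1)$-subset of $\Omega'$. Hence $\E\,D(F')=\E\,V_{F'}(Y')$.

Now fix $Y$. The colour counts of $F'$ at $Y'$ come from sampling $r$ of the $z$ points outside $Y$ without replacement. Put $\rho_c=N_c(Y)/z$. The count of colour $c$ has mean $r\rho_c$. Its variance is $0$ if $z=r$, and otherwise it is
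$$
r\rho_c(1-\rho_c)\frac{z-r}{z-1}\le\rho_c(z-r).
$$
Summing over $c$ yields
$$
\E\big[V_{F'}(Y')\mid Y\big]\le(r/z)^2V_F(Y)+z-r\le V_F(Y)+2h .
$$
So some choice of $(I,W)$ has $D(F')\le2\cE(F)+2h$.
\end{proof}

The number of colours can be reduced at little cost.

\begin{lemma}\label{lem-merge}
If $2\le q\le Q$, then $D_q(n,k)\le D_Q(n,k)+qr/Q$.
\end{lemma}

\begin{proof}
Write $Q=sq+\ell$ with $0\le\ell<q$. Let $\mu_1,\ldots,\mu_Q$ be a list of probability distributions on $[q]$, consisting of $s$ copies of each point mass and $\ell$ copies of the uniform distribution. Put $y_i(c)=\mu_i(c)-1/q$. Then
$$
\sum_iy_i(c)=0\quad\text{for each }c,\qquad
\sum_c\sum_iy_i(c)^2=sq\Big(1-\frac1q\Big)\le Q-1 .
$$
Let $F$ be a $Q$-colouring, and let $\pi$ be a uniform permutation of $[Q]$. Give each set of old colour $i$ a new colour drawn independently from $\mu_{\pi(i)}$.

Fix $Y$, and put $x_i=N_i(Y)-r/Q$, so that $\sum_ix_i=0$. Given $\pi$, the count of the new colour $c$ at $Y$ has mean $r/q+\sum_ix_iy_{\pi(i)}(c)$. Averaging over $\pi$, we get
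$$
\sum_c\E\Big(\sum_ix_iy_{\pi(i)}(c)\Big)^2
=\frac1{Q-1}\sum_ix_i^2\sum_c\sum_jy_j(c)^2\le V_F(Y).
$$
The conditional variances of the new counts sum to at most the number of sets $Y+p$ that are recoloured uniformly. This number has expectation $\ell r/Q\le qr/Q$. Averaging over $Y$ proves the lemma.
\end{proof}

\section{Colourings that asymptotically meet the eigenvalue bound}

We first build a colouring with two colours. It starts from a product of signs whose signed imbalance is a sum $S$ of independent variables. The signs of a few extra points are then set according to a rounded value of $S$, so as to cancel it. The danger is that adding a point may change the rounded value, which could disturb a linear number of terms at once. We choose the initial signs so that these disturbances have mean zero.

This is analogous to the use of non-disturbing measurement and feedback to reduce collective spin noise in physics \cite{TM}. No result from that literature is needed.

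\subsection{A sign function on two blocks}

Fix $m\ge1$, and let $P$ be the union of two disjoint blocks of $m$ points. If $Y\subseteq P$ has $i$ points in the first block and $j$ in the second, put
$$
\sigma(Y)=(-1)^{j+\binom{i+j}2},\qquad A(Y)=(-1)^{i+j}(j-i).
$$
For $p\in P\setminus Y$, let $\epsilon(Y,p)=\sigma(Y)\sigma(Y+p)$. Then
\begin{equation}\label{eqn-eps}
\epsilon(Y,p)=
\begin{cases}
(-1)^{|Y|}&\text{if $p$ is in the first block},\\
-(-1)^{|Y|}&\text{if $p$ is in the second block}.
\end{cases}
\end{equation}
Since $|A|\le m$, adding a point changes $A$ by at most $2m$. For each integer $\delta$ with $|\delta|\le2m$, define
$$
a_\delta(Y)=\sum_{\substack{p\in P\setminus Y\\ A(Y+p)-A(Y)=\delta}}\epsilon(Y,p).
$$

\begin{lemma}\label{lem-pair}
We have $\sum_\delta a_\delta(Y)=A(Y)$ for every $Y\subseteq P$. If $Y$ is uniform, then $\E\,a_\delta(Y)=0$ for every $\delta$. In particular, $\E\,A(Y)=0$.
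\end{lemma}

\begin{proof}
By (\ref{eqn-eps}), $\sum_\delta a_\delta(Y)=(-1)^{i+j}\big((m-i)-(m-j)\big)=A(Y)$.

For the second claim, consider the involution $(Y,p)\mapsto(Y^*,p)$ on pairs with $p\notin Y$, where $Y^*=P\setminus(Y+p)$. We have $Y^*+p=P\setminus Y$, and $A(P\setminus X)=-A(X)$ for every $X$. Hence
$$
A(Y^*+p)-A(Y^*)=A(Y+p)-A(Y).
$$
On the other hand $|Y^*|=2m-|Y|-1$, so $\epsilon(Y^*,p)=-\epsilon(Y,p)$ by (\ref{eqn-eps}). Thus the terms of $\sum_Ya_\delta(Y)$ cancel in pairs.
\end{proof}

\begin{example}
Let $m=1$, and write the subsets of $P$ as $00,10,01,11$. In this order, $\sigma$ takes the values $1,1,-1,1$ and $A$ takes the values $0,1,-1,0$. The steps $00\to10$ and $01\to11$ raise $A$ and have opposite signs. The steps $00\to01$ and $10\to11$ lower $A$ and also have opposite signs.
\end{example}

We shall also use the following estimate. Here and below, constants in $O_m(\cdot)$ depend only on $m$.

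\begin{lemma}\label{lem-residue}
Let $B\ge8$ and $K=m\lfloor B^{1/3}\rfloor$. Let $Y_1,\ldots,Y_B$ be independent uniform subsets of $P$, and put
$$
S=\sum_{t=1}^BA(Y_t),\qquad T_\delta=\sum_{t=1}^Ba_\delta(Y_t).
$$
Then $\E\big[T_\delta^2\,\one(S\equiv c\bmod K)\big]=O_m(B^{2/3})$ for all $\delta$ and $c$.
\end{lemma}

\begin{proof}
Expanding the indicator in characters of $\Z_K$ bounds the expectation by
$$
\frac1K\sum_\alpha\big|\E\,T_\delta^2\exp(\mathrm{i}\alpha S)\big|,
$$
where $\alpha$ runs over the multiples of $2\pi/K$ in $(-\pi,\pi]$. By Lemma \ref{lem-pair}, $T_\delta$ is a sum of independent variables of mean zero, each bounded by $2m$. So the term $\alpha=0$ contributes at most $4m^2B/K=O_m(B^{2/3})$.

The variable $A(Y_1)$ takes each of the values $0$ and $1$ with positive probability. Hence there is $\gamma=\gamma(m)>0$ such that $|\E\exp(\mathrm{i}\alpha A(Y_1))|\le\exp(-\gamma\alpha^2)$ for $|\alpha|\le\pi$. Each of the $B^2$ terms in the expansion of $T_\delta^2$ involves at most two of the $Y_t$. For $\alpha\ne0$ this gives
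$$
\big|\E\,T_\delta^2\exp(\mathrm{i}\alpha S)\big|
\le4m^2B^2\exp\big(-4\pi^2\gamma(B-2)/K^2\big)=O_m(1),
$$
because $K^2\le m^2B^{2/3}$.
\end{proof}

\subsection{Two colours}

The following theorem is the main step.

\begin{theorem}\label{thm-core}
Let $m\ge1$ and $B\ge8$, and put $\Delta=\lfloor B^{1/3}\rfloor$ and $H=\Delta^2$. Let $\Omega$ be a union of $2B+2H$ disjoint blocks of size $m$. There is a function $\varphi:2^\Omega\to\{\pm1\}$, depending only on the numbers of points in the blocks, such that
$$
\E\,(U\varphi(Y))^2=O_m(B^{2/3}).
$$
\end{theorem}

\begin{proof}
Arrange $2B$ of the blocks into copies $P_1,\ldots,P_B$ of $P$, and call the others $C_1,\ldots,C_{2H}$. Put $K=m\Delta$. For an integer $s$, let $g(s)$ be the point of the interval $[-H,H]$ nearest to $\Delta\lfloor s/K\rfloor$. As $\Delta$ divides $H$, we have
\begin{equation}\label{eqn-round}
|s-mg(s)|\le K+\max\{0,|s|-mH\}\le K+\frac{s^2}{4mH}.
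\end{equation}
For $Y\subseteq\Omega$ write $Y_t=Y\cap P_t$, and define
$$
S(Y)=\sum_{t=1}^BA(Y_t),\qquad
\tau(Y)=\prod_{t=1}^B\sigma(Y_t),\qquad
\Gamma_Y(s)=(-1)^{|Y\cap(C_1\cup\cdots\cup C_{H+g(s)})|}.
$$
We take
$$
\varphi(Y)=\tau(Y)\,\Gamma_Y(S(Y)).
$$
This depends only on the numbers of points of $Y$ in the blocks. Write $S=S(Y)$, and let $T_\delta$ be as in Lemma \ref{lem-residue}. We split $U\varphi(Y)$ according to the position of the added point $p$.

Suppose first that $p\in P_t$. Adding $p$ multiplies $\tau$ by $\epsilon(Y_t,p)$ and changes $S$ by $A(Y_t+p)-A(Y_t)$. It leaves the function $\Gamma_Y$ unchanged. By Lemma \ref{lem-pair}, $\sum_\delta T_\delta=S$. So the points of $P_1\cup\cdots\cup P_B$ contribute
\begin{equation}\label{eqn-main}
\tau(Y)\sum_\delta T_\delta\,\Gamma_Y(S+\delta)
=\varphi(Y)S+\tau(Y)\sum_\delta T_\delta\big(\Gamma_Y(S+\delta)-\Gamma_Y(S)\big).
\end{equation}

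Suppose next that $p\in C_j$. Adding $p$ changes neither $S$ nor $\tau$, and it changes the sign of $\varphi$ exactly when $j\le H+g(S)$. So these points contribute $\varphi(Y)Z$, where
$$
Z=\sum_{j>H+g(S)}|C_j\setminus Y|-\sum_{j\le H+g(S)}|C_j\setminus Y| .
$$
Given $Y_1,\ldots,Y_B$, the variable $Z$ is a signed sum of $2mH$ independent fair bits. Its conditional mean is $-mg(S)$ and its conditional variance is $mH/2$. Thus $Z=-mg(S)+R$ with $\E R^2=mH/2$.

Let $\mathcal A_\delta$ be the event that $\lfloor(S+\delta)/K\rfloor\ne\lfloor S/K\rfloor$. Outside this event $\Gamma_Y(S+\delta)=\Gamma_Y(S)$. Adding $\varphi(Y)Z$ to (\ref{eqn-main}), we obtain
\begin{equation}\label{eqn-three}
|U\varphi(Y)|\le|S-mg(S)|+|R|+2\sum_{|\delta|\le2m}|T_\delta|\,\one(\mathcal A_\delta).
\end{equation}

It remains to bound the mean square of each term. Since $S$ is a sum of $B$ bounded independent variables of mean zero, $\E S^4=O_m(B^2)$. Then (\ref{eqn-round}) gives
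$$
\E\,(S-mg(S))^2=O_m(K^2+B^2/H^2)=O_m(B^{2/3}).
$$
We have already seen that $\E R^2=O_m(B^{2/3})$. Finally, $\mathcal A_\delta$ confines $S$ to at most $2m$ residue classes modulo $K$. So $\E\,T_\delta^2\one(\mathcal A_\delta)=O_m(B^{2/3})$ by Lemma \ref{lem-residue}. The right side of (\ref{eqn-three}) has $O_m(1)$ terms, and the theorem follows.
\end{proof}

We can now determine the surplus of the maximum cut.

\begin{theorem}\label{thm-two}
For $1\le k\le n/2$ we have $D_2(n,k)=O(n^{2/3})$, with an absolute implied constant. Consequently,
$$
\mc_2(J(n,k))=\frac14k(n-k)\binom nk+\big(1-O(n^{-1/3})\big)\frac k4\binom nk .
$$
\end{theorem}

\begin{proof}
Since $n/2\le r\le n$, we may assume that $r$ is large. Apply Theorem \ref{thm-core} with $m=1$ and $B=r$. The ground set has $M=2r+2H$ points, where $H=\lfloor r^{1/3}\rfloor^2\ge\sqrt{M/2}$. By (\ref{eqn-parseval}), the colouring $\varphi$ has energy $O(r^{2/3})$. Lemma \ref{lem-slice} with $h=H$ gives $D_2(n,k)=O(r^{2/3})$. The formula for the cut follows from Lemma \ref{lem-identity}.
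\end{proof}

In the language of designs, the $k$-subsets of a $2k$-set can be split into two classes so that a $(k-1)$-set lies in $(k+1)/2$ members of each, up to a root mean square error $O(k^{1/3})$. For the colourings of Section \ref{sec-known} this error has order $k^{1/2}$.

\subsection{Any sublinear number of colours}

Theorem \ref{thm-core} uses only the numbers of points in the blocks. The positions of the points inside the blocks are therefore free to carry further colours. To combine the two kinds of information we add up the colours of the blocks, as in the partitioning constructions of constant weight codes \cite{BSSS}.

\begin{lemma}\label{lem-powers}
For every integer $a\ge0$ and every $\eta>0$, there are an integer $m\ge1$ and a colouring $f:2^{[m]}\to\Z_2^a$ with $\cE(f)\le\eta m$.
\end{lemma}

\begin{proof}
We use induction on $a$. For $a=0$ the energy is zero. Suppose that $G=\Z_2^a$ and that $f:2^{[m]}\to G$ has $\cE(f)\le\eta m/2$. Take $\varphi$ from Theorem \ref{thm-core}, on $L=2B+2H$ blocks of size $m$. Identify each block with $[m]$, and write $X^{(b)}$ for the part of $X$ in block $b$. Choose $g_1,\ldots,g_L\in G$ independently and uniformly, and put
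$$
F(X)=\Big(\sum_{b=1}^L\big(f(X^{(b)})+|X^{(b)}|\,g_b\big),\ \varphi(X)\Big)\in G\times\{\pm1\}\cong\Z_2^{a+1}.
$$

Fix $Y$ and a character $(\chi,\psi)$ of $G\times\{\pm1\}$ with $\chi\ne1$. The value $\varphi(Y+p)$ depends only on the block containing $p$. Hence
$$
\big|U((\chi,\psi)\circ F)(Y)\big|
=\Big|\sum_{b=1}^L\chi(g_b)\,s_b\,U(\chi\circ f)(Y^{(b)})\Big|,
$$
where the signs $s_b$ do not depend on $g_1,\ldots,g_L$. The $\chi(g_b)$ are independent uniform signs. So the square of this expression has mean $\sum_b\big(U(\chi\circ f)(Y^{(b)})\big)^2$.

There are two choices of $\psi$ for each $\chi\ne1$. The only other nontrivial character gives $U\varphi$. By (\ref{eqn-parseval}), the mean of $\cE(F)$ over the $g_b$ is
$$
L\,\cE(f)+\frac1{2|G|}\E\,(U\varphi)^2\le\frac{\eta Lm}2+O_m(B^{2/3}).
$$
For large $B$ this is at most $\eta Lm$. Some choice of the $g_b$ then gives the required colouring on $Lm$ points.
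\end{proof}

\begin{theorem}\label{thm-many}
For every $\varepsilon>0$ there is $\beta>0$ such that
$$
D_q(n,k)\le\varepsilon r
\qquad\text{whenever }1\le k\le n/2\text{ and }2\le q\le\beta n .
$$
Consequently, if $2\le q=o(n)$, then uniformly for $1\le k\le n/2$,
$$
\mc_q(J(n,k))=\Big(1-\frac1q\Big)\left(\frac12k(n-k)\binom nk+(1-o(1))\frac k2\binom nk\right).
$$
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1$. Put $\eta=\varepsilon/9$, and choose $a$ with $2^{-a}\le\eta$. Take $m$ and $f$ from Lemma \ref{lem-powers}. We choose $\beta\le\eta/m$. Since $r\ge n/2\ge1/\beta$, by decreasing $\beta$ we may also assume that $r$ is as large as we wish in terms of $\eta$ and $m$.

Take $L=\lceil(2r+2r^{2/3})/m\rceil$ blocks of size $m$. They contain $M=Lm=2r+2h$ points, where $r^{2/3}\le h\le r^{2/3}+m$. For large $r$ we have
$$
h\ge\sqrt{M/2},\qquad M\le3r,\qquad2h\le\eta r/2 .
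$$
Define a colouring with $Q=2^aL$ colours by
$$
F(X)=\Big(\sum_{b=1}^Lb\,|X^{(b)}|,\ \sum_{b=1}^Lf(X^{(b)})\Big)\in\Z_L\times\Z_2^a .
$$

Fix $Y$. The first coordinate of $F(Y+p)$ determines the block containing $p$. Within block $b$, the second coordinate is $f(Y^{(b)}+p)$ plus a constant. So the $Q$ colour counts of $F$ at $Y$ are, in some order, the colour counts of $f$ at $Y^{(1)},\ldots,Y^{(L)}$. A sum of squared deviations is smallest about the mean. Measuring deviations from $m/2^{a+1}$ instead, we get
$$
V_F(Y)\le\sum_{b=1}^L\Big(V_f(Y^{(b)})+2^{-a}\big(m/2-|Y^{(b)}|\big)^2\Big).
$$
Therefore $\cE(F)\le L(\eta m+2^{-a}m/4)\le\frac54\eta M$. By Lemma \ref{lem-slice},
$$
D_Q(n,k)\le\tfrac52\eta M+2h\le8\eta r .
$$
Now $Q\ge L\ge2r/m$ and $q\le2\beta r$, so $q/Q\le\beta m\le\eta$. Lemma \ref{lem-merge} gives $D_q(n,k)\le9\eta r=\varepsilon r$. The formula for the cut follows from Lemma \ref{lem-identity}.
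\end{proof}

Theorem \ref{thm-many} can be read as a statement about large sets of index $\lambda=r/q$. Whenever $\lambda\to\infty$, however slowly, the $k$-subsets can be partitioned into $q$ classes whose counts $N_c(Y)$ have root mean square deviation $o(\sqrt\lambda)$ from $\lambda$. A random partition has deviation of order $\sqrt\lambda$.

\section{Summary and concluding remarks}

We determined the surplus of the maximum $q$-cut of every Johnson graph $J(n,k)$ asymptotically, for all $q=o(n)$. It agrees with the eigenvalue bound, with relative error $O(n^{-1/3})$ when $q=2$. Equivalently, complete designs can be partitioned into approximate designs of strength $k-1$ whose errors are of smaller order than random fluctuations, even when $n=2k$.

Our estimates hold in mean square over the $(k-1)$-sets, and we do not know whether an error $o(\sqrt n)$ can be achieved at all of them simultaneously. We also do not know the true order of $D_2(2k,k)$. Hartman's conjecture predicts that it is zero for $k=2^s-1$, and this remains open. Finally, our argument does not cover $q$ proportional to $n$. That range includes the problem of finding the chromatic number of $J(2k,k)$.

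\begin{thebibliography}{99}

\bibitem{AN} S. Ajoodani-Namini, All block designs with $b=\binom vk/2$ exist, Discrete Math. 179 (1998) 27--35.

\bibitem{BSSS} A. E. Brouwer, J. B. Shearer, N. J. A. Sloane, W. D. Smith, A new table of constant weight codes, IEEE Trans. Inform. Theory 36 (1990) 1334--1380.

\bibitem{vDS} E. R. van Dam, R. Sotirov, New bounds for the max-$k$-cut and chromatic number of a graph, Linear Algebra Appl. 488 (2016) 216--234.

\bibitem{GW} M. X. Goemans, D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, J. ACM 42 (1995) 1115--1145.

\bibitem{GS} R. L. Graham, N. J. A. Sloane, Lower bounds for constant weight codes, IEEE Trans. Inform. Theory 26 (1980) 37--43.

\bibitem{Hartman} A. Hartman, Halving the complete design, Ann. Discrete Math. 34 (1987) 207--224.

\bibitem{Keevash} P. Keevash, The existence of designs II, arXiv:1802.05900.

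\bibitem{KR} D. L. Kreher, S. P. Radziszowski, The existence of simple $6$-$(14,7,4)$ designs, J. Combin. Theory Ser. A 43 (1986) 237--243.

\bibitem{MP} B. Mohar, S. Poljak, Eigenvalues and the max-cut problem, Czechoslovak Math. J. 40 (1990) 343--352.

\bibitem{TM} G. T\'oth, M. W. Mitchell, Generation of macroscopic singlet states in atomic ensembles, New J. Phys. 12 (2010) 053007.

\end{thebibliography}

\end{document}
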